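\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\mci}{mci}

\begin{document}

\title[The maximum centralizer index]{A short proof of the order bound\\ for the maximum centralizer index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Alcober, Legarreta, Tortora and Tota proved that a non-abelian finite $p$-group $G\not\cong Q_8$ has order at most $p^{2k+2}$ if $|C_G(g):\langle g\rangle|\le p^k$ for all non-central $g$.
We give a short proof of this sharp bound, which needs no structure theory of $p$-groups and covers all primes together.
We also recover their bounds for arbitrary finite groups, in a stronger form and without the classification of the finite simple groups.
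\end{abstract}

\maketitle

\section{Introduction}

The centralizer of an element $g$ always contains $\langle g\rangle$, and it is natural to ask how large a group can be if its non-central elements commute with little else.
To measure this, Fern\'andez-Alcober, Legarreta, Tortora and Tota \cite{FLTT} attached to a non-abelian finite group $G$ its \emph{maximum centralizer index\/}
\[
\mci(G)=\max\{|C_G(g):\langle g\rangle| \mid g\in G\smallsetminus Z(G)\}.
\]
The purpose of this note is to give a simpler proof of their main theorem.

\begin{thmA}
A non-abelian finite $p$-group $G$ with $\mci(G)=p^k$ either is isomorphic to $Q_8$ or has order at most $p^{2k+2}$.
The bound is attained for all $p$ and all $k\ge 1$.
\end{thmA}

The proof in \cite{FLTT} consists of two separate arguments.
For $p$-central groups it relies on Theorems B and C of Gonz\'alez-S\'anchez and Weigel \cite{GW}.
For the other groups it relies on a theorem of Alperin \cite[III.12.1]{Hup} and, when $p=2$, on results of Macdonald \cite{Mac} about Camina groups.
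The only other proof known to us is in \cite{FLTT2}, where the bound is obtained for odd $p$ under a weaker hypothesis; it is longer, and again uses \cite{GW} and Alperin's theorem.

We use none of these results.
As in \cite{FLTT}, we estimate the centralizer and the conjugacy class of an element of $Z_2(G)\smallsetminus Z(G)$.
The point is that, if this element has least possible order, then its order is controlled by the \emph{second largest\/} cyclic factor of $Z(G)$.
This gives $|G|\le p^{2k+3}$ at once.
Equality forces every proper centralizer to be cyclic modulo $Z(G)$, and a Pfaffian then leaves only $Q_8$.
Apart from elementary group theory and linear algebra, the one tool needed is Chevalley's theorem on forms over finite fields.

For completeness we also derive the consequences for arbitrary finite groups.
Following \cite{FLTT}, let $\pi^*$ be the set of primes $p$ such that a Sylow $p$-subgroup $P$ of $G$ has order $p$ and $C_G(P)=PZ(G)$.

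\begin{thmB}
There is a function $f_0$ such that $|G|\le f_0(m)\prod_{p\in\pi^*}p$ for every non-abelian finite group $G$ with $\mci(G)=m$.
\end{thmB}

The last result strengthens Theorem C of \cite{FLTT}, where insoluble groups are allowed a factor of four primes.
That factor comes from the prime graph, and so from the classification of the finite simple groups.
We use the odd order theorem and a count of Brauer--Fowler type instead.

\begin{thmC}
There is a function $f_1$ such that, for every non-abelian finite group $G$ with $\mci(G)=m$, the following hold:
\begin{enumerate}
\item
If $G$ is nilpotent or insoluble, then $|G|\le f_1(m)$.
\item
In all cases $|G|\le D\,f_1(m)$, where $D$ is a product of at most two primes dividing $|G|$.
\end{enumerate}
\end{thmC}

\noindent
\textit{Notation.\/}
We write $Z=Z(G)$, and $Z_i$ for the $i$th term of the upper central series of $G$.
The order of $x$ is $o(x)$, and $[x,y]=x^{-1}x^y$.
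Numbered references to \cite{FLTT} are to its arXiv version.

\section{Groups of prime power order}

We need one lemma.
Its first part is a variant of familiar facts on $p$-central groups; compare \cite[Theorem B]{GW} and \cite[Lemma 1.2]{CST}.
The second part uses the standard device of cancelling a common power of two elements.

\begin{lem}
\label{least order}
Let $G$ be a non-abelian finite $p$-group, let $g$ have least order among the elements of $Z_2\smallsetminus Z$, and write $o(g)=pq$.
Then $g^p\in Z$.
If $q>2$, then moreover:
\begin{enumerate}
\item
Every $x\in G$ with $x^p\in Z$ lies in $Z_2$.
\item
$Z$ has a subgroup isomorphic to $C_q\times C_q$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $g^p$ lies in $Z_2$ and has smaller order than $g$, so it is central.

(i)
Otherwise, choose a counterexample $x\in Z_i$ with $i$ as small as possible, and $v\in G$ with $[v,x]\notin Z$.
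Since $G$ is nilpotent, after replacing $v$ by $[v,x]$ finitely many times we may assume that $u=[v,x]$ is not central but $c=[u,x]$ is.
Then
\[
1=[u,x^p]=c^p
\qquad\text{and}\qquad
1=[v,x^p]=u\,u^x\cdots u^{x^{p-1}}=u^p c^{\binom p2}.
\]
Thus $u^p\in Z$ and $u\in Z_{i-1}$, so that $u\in Z_2\smallsetminus Z$ by the choice of $x$.
But $u^p=1$ if $p$ is odd, and $u^4=1$ if $p=2$.
Hence $o(u)\le 2p<o(g)$, a contradiction.

(ii)
Every non-central element has a non-central power $x$ with $x^p\in Z$, and $o(x)\ge pq$ by (i).
So all elements of order at most $q$ are central.
Take $h\notin C_G(g)$; then $o(h)\ge pq$.
If $\langle g\rangle\cap\langle h\rangle\ne 1$, then $g^q=y^q$ for some $y\in\langle h\rangle$.
Now $[y^{-1},g]$ is central of order at most $p$, and $p$ divides $\binom q2$ because $q>2$.
Therefore
\[
(gy^{-1})^q=g^qy^{-q}[y^{-1},g]^{\binom q2}=1.
\]
So $gy^{-1}$ is central and $g$ commutes with $h$, which is false.
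Hence $\langle g\rangle\cap\langle h\rangle=1$, and the subgroups of order $q$ of $\langle g\rangle$ and $\langle h\rangle$ generate a central $C_q\times C_q$.
\end{proof}

We can now prove the bound in Theorem A.
Chevalley's theorem \cite[Chapter I, \S2]{Ser} states that a homogeneous polynomial over $\F_p$ has a non-trivial zero if its degree is positive and less than the number of variables.
Applying it to a Pfaffian is a known argument, which gives the bound of Beisiegel \cite{Bei} and Macdonald \cite{Mac} for Camina groups of class $2$.

\begin{thm}
\label{p-groups}
If $G$ is a non-abelian finite $p$-group with $\mci(G)=p^k$ and $|G|>p^{2k+2}$, then $G\cong Q_8$.
\end{thm}

\begin{proof}
Let $g$ and $q$ be as in Lemma \ref{least order}, put $N=\{z\in Z\mid z^p=1\}$, and write $|N|=p^d$.
Then $Z$ is a direct product of $d$ non-trivial cyclic groups, and $|Z|/\exp Z$ is the product of their orders with a largest one omitted.
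This number is at least $p^{d-1}$, and if $q>2$ it is at least $qp^{d-2}$ by Lemma \ref{least order}(ii).
So, whatever the value of $q$, every $y\in G\smallsetminus Z$ satisfies
\begin{equation}
\label{lower}
p^k\ge|C_G(y):\langle y\rangle|\ge|\langle y\rangle Z:\langle y\rangle|\ge\frac{|Z|}{\exp Z}\ge qp^{d-2},
\end{equation}
and the last inequality is strict if $q=1$.
On the other hand, $x\mapsto[g,x]$ is a homomorphism from $G$ to $N$ with kernel $C_G(g)$.
Hence
\begin{equation}
\label{upper}
p^{2k+3}\le|G|=|G:C_G(g)|\,|C_G(g):\langle g\rangle|\,o(g)\le p^d\cdot p^k\cdot pq,
\end{equation}
and so $p^k\le qp^{d-2}$.
It follows that equality holds throughout (\ref{lower}) and (\ref{upper}).
In particular $q>1$, $|G:C_G(g)|=p^d$, and
\[
C_G(y)=\langle y\rangle Z\quad\text{for all $y\in G\smallsetminus Z$.}
\]

If some $y^p$ were non-central, we would get $y\in C_G(y^p)=\langle y^p\rangle Z$, which is impossible.
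Thus $V=G/Z$ has exponent $p$.
It is also abelian: if $q>2$ this is Lemma \ref{least order}(i), and if $q=2$ then $V$ has exponent $2$.
Furthermore, $|C_G(y):Z|=p$ for all non-central $y$.
Taking $y=g$ gives $|V|=p^{d+1}$, and then $|G:C_G(y)|=p^d$ for all non-central $y$.

Consequently, commutation is an alternating $\F_p$-bilinear map $V\times V\to N$ such that $[v,V]=N$ for every non-zero $v\in V$.
Its composite with any non-zero linear form on $N$ is therefore non-degenerate.
In coordinates, we obtain alternating matrices $B_1,\dots,B_d$ of size $d+1$ such that $t_1B_1+\dots+t_dB_d$ is invertible for all non-zero $(t_1,\dots,t_d)\in\F_p^d$.
So $d+1$ is even, and the Pfaffian of this matrix, whose square is the determinant, is a form of degree $(d+1)/2$ in $d$ variables with no non-trivial zero.
By Chevalley's theorem $d\le(d+1)/2$, that is, $d=1$.

Thus $Z$ is cyclic, and Lemma \ref{least order}(ii) gives $q=2$.
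Hence $p=2$, $p^k=qp^{d-2}=1$ and $|G|=8$.
As $o(g)=4$, there is no involution in $Z_2\smallsetminus Z=G\smallsetminus Z$, and so $G\cong Q_8$.
\end{proof}

The groups of \cite[Example 2.5]{FLTT} show that the bound is attained, which completes Theorem A.

\begin{exa}
For $k\ge1$, let $G=\langle a\rangle\rtimes\langle b\rangle$, where $o(a)=o(b)=p^{k+1}$ and $a^b=a^{1+p^k}$.
Then $|G|=p^{2k+2}$ and $Z=\langle a^p,b^p\rangle$ has index $p^2$, so all proper centralizers have order $p^{2k+1}$.
A non-central element $a^ib^j$ has order at least $p^{k+1}$: if $p\nmid j$ this holds modulo $\langle a\rangle$, and otherwise $p\nmid i$ and the element lies in $\langle a\rangle\times\langle b^p\rangle$.
Since $o(a)=p^{k+1}$, we get $\mci(G)=p^k$.
\end{exa}

\section{Arbitrary finite groups}

Throughout this section $G$ is a non-abelian finite group with $\mci(G)=m$, and we write $|G|=n\prod_{p\in\pi^*}p$.
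The next result is Theorem B, with $f_0(m)=(8m^4)!$.
Its proof is essentially that of \cite{FLTT}.

\begin{thm}
\label{good primes}
We have $n\le(8m^4)!$.
\end{thm}

\begin{proof}
It is enough to show that $|P|\le 8m^4$ for every non-trivial Sylow $p$-subgroup $P$ with $p\notin\pi^*$.
If $P$ is non-abelian, then $\mci(P)=p^k\le m$.
By Theorem A, either $P\cong Q_8$, or $k\ge1$ and $|P|\le p^{2k+2}\le m^4$.

Let $P$ be abelian.
Then $G\ne PZ$, so there is a non-central $p'$-element $x$.
As $C_P(x)\cap\langle x\rangle=1$, we have $|P\cap Z|\le|C_P(x)|\le m$.
If $C_G(P)\ne PZ$, we can take $x$ in $C_G(P)$, and then $|P|\le m$.
If $C_G(P)=PZ$, then $P\not\le Z$ and $|P|\ge p^2$.
Choose $y\in P\smallsetminus Z$ with $y^p\in Z$.
In the product $|P|=p\cdot|P:\langle y\rangle|\cdot o(y^p)$, the last two factors are at most $m$, and one of them is at least $p$.
Hence $|P|\le m^3$.
\end{proof}

Theorem C, with $f_1(m)=64m^6f_0(m)^6$, follows from this and our final result.
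Here the soluble case is treated as in \cite[Remark 3.9]{FLTT}.
The count in the insoluble case goes back to Brauer and Fowler \cite{BF}; a sharper version is given by Palac\'in \cite[Theorem 2]{Pal}.

\begin{thm}
The following hold:
\begin{enumerate}
\item
If $G$ is nilpotent, then $\pi^*$ is empty.
\item
If $G$ is soluble, then $|\pi^*|\le2$.
\item
If $G$ is insoluble, then $|G|\le 64m^6n^6$.
\end{enumerate}
\end{thm}

\begin{proof}
For $p\in\pi^*$ a Sylow $p$-subgroup $P$ is not central, since $C_G(P)=PZ$ is abelian.
This proves (i), and shows that $|Z|$ divides $n$.
An element of order divisible by such a $p$ centralizes a conjugate of $P$, and so lies in a conjugate of $PZ$.
Therefore
\begin{equation}
\label{orders}
\text{every element order divides $n$, or divides $pn$ for some $p\in\pi^*$.}
\end{equation}

(ii)
A Hall $\pi^*$-subgroup $R$ has square-free order, so $R'$ and $R/R'$ are cyclic \cite[10.1.10]{Rob}.
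By (\ref{orders}), each of them is trivial or of prime order.

(iii)
We may assume that $\pi^*$ is not empty.
Let $p$ be its largest member, and let $M$ be the largest order of a proper centralizer in $G$.
Then $M\le mnp$ by (\ref{orders}).
Groups of odd order are soluble \cite{FT}, so there is $t\notin Z$ with $t^2\in Z$.
Put $c=|C_G(t)|$, and note that $c\le m\,o(t)\le 2mn$.

Let $T$ be the conjugacy class of $t$.
Any $a,b\in T$ satisfy $a^2=b^2$, so $a$ inverts $ab^{-1}$.
The elements inverting a given $w$ lie in a single coset of $C_G(w)$.
Hence $w=ab^{-1}$ has at most $M$ solutions $(a,b)\in T\times T$ if $w\notin Z$, and it has at most $|T|$ solutions in any case.
Thus $|T|^2\le|Z|\,|T|+|G|M$, and since $|T|=|G|/c$,
\[
|G|\le c|Z|+c^2M\le 2c^2M\le 8m^3n^3p.
\]
A Sylow $p$-subgroup $P$ is not normal, for otherwise both $C_G(P)$ and $G/C_G(P)$ would be abelian.
By Sylow's theorem, $p<|G:N_G(P)|\le|G|/p\le 8m^3n^3$, and the result follows.
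\end{proof}

At the end of \cite{FLTT} it is asked whether the four primes in the general bound can be reduced to three, and this is related to prime values of cyclotomic polynomials.
Theorem C shows that two suffice, independently of that number-theoretic problem.
One does not suffice: a non-abelian group whose order is a product of two primes has maximum centralizer index $1$, and by Dirichlet's theorem both primes can be arbitrarily large.

\end{document}
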